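\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ls}{(\!(t)\!)}
\newcommand{\ps}{[\![t]\!]}

\title[Unipotent words and PAC fields]
{Unipotent words and Serre's Conjecture II for curves over
pseudo algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A field is pseudo algebraically closed (PAC) when all geometrically
integral varieties over it have rational points. Starr proved Serre's
Conjecture II for function fields of curves over perfect PAC fields,
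assuming in positive characteristic that the constants include all
roots of unity. We give a short proof that needs no roots of unity and
treats all Dynkin types and all characteristics together. It uses
classical theorems of Steinberg and of Bruhat--Tits, and Riemann--Roch
for curves. It uses neither rational simple connectedness nor the
type-by-type results on Conjecture II.
\end{abstract}

\maketitle

\section{Statement of Results} \label{sec-int}

\mni
A field $L$ is \emph{pseudo algebraically closed} (PAC) if every
geometrically integral $L$-scheme of finite type has an $L$-point. Such
a field is infinite, it has cohomological dimension $\leq 1$, and its
finite extensions are PAC, \cite[Chapter 11]{FJ}. When $L$ is also
perfect, a function field $K$ in one variable over $L$ falls under
Serre's \emph{Conjecture II}, \cite[III.3.1]{Serre}. The conjecture
asks that $H^1(K,G)$ be trivial whenever $G$ is semisimple and simply
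connected. (Semisimple groups are connected throughout.)

\mni
Jarden and Pop proved this when $L$ has characteristic $0$ and contains
all roots of unity, \cite{JP}. Starr showed that either one of these
two hypotheses suffices, \cite[Theorem 1.1]{Starr}. We reprove Starr's
theorem, and the proof needs neither hypothesis.

\begin{thm} \label{thm-main}
Let $L$ be a perfect PAC field, let $K/L$ be a finitely generated
extension of transcendence degree $1$, and let $G$ be a semisimple,
simply connected $K$-group. Then every $G$-torsor over $K$ has a
$K$-point.
\end{thm}

\mni
The proof in \cite{Starr} begins with the theorem of de Jong, He and
Starr on rationally simply connected fibrations, \cite{dJHS}. Together
with specialization theorems, \cite{HX}, \cite{SPAC}, \cite{SX}, this
settles split groups and the period-index problem. The type-by-type
results collected in \cite{CTGP} then give the case of characteristic
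$0$. Positive characteristic needs a further lifting argument and a
Bertini theorem. That method also yields results on other varieties,
such as complete intersections of low degree, which are not treated
here.

\mni
Apart from textbook material, our proof quotes three results:
Steinberg's generators and relations (Theorem \ref{thm-gen}), Serre's
Conjecture I for curves over algebraically closed fields (Theorem
\ref{thm-St}), and the Bruhat--Tits theorem for Laurent series fields
(Theorem \ref{thm-BT}).

\mni
Here is the idea. After a finite Galois extension of the constants, the
torsor has a rational section, and this section can be joined to each
of its conjugates by a one-parameter family. The resulting family of
sections is geometrically connected, whereas the PAC property needs one
that is geometrically irreducible. Inside a smooth parameter space
there would be no difficulty, but spaces of sections with bounded poles
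are singular. So at each pole we record a factorization of the section
as a word in unipotent elements, and we bound the poles of the letters.
Section \ref{sec-framed} shows that such ``framed'' sections deform
without obstruction. Section \ref{sec-words} shows that any two
factorizations are joined by a chain of families, so that framing does
not destroy connectedness. Section \ref{sec-proof} combines the two.

\mni
\textbf{Sources of the Ideas.}
The plan of finding a geometrically irreducible family of sections is
shared with \cite{dJHS} and \cite{Starr}. Gluing conjugate curves and
then deforming is a technique of Koll\'ar, \cite{Kollar}; see also
Koll\'ar--Tian, \cite{KT}, and, for comb smoothing applied to torsors,
Bruneaux--Scavia, \cite{BSc}. Modifying torsors at points of a curve is
familiar from the uniformization theorem, \cite{DS}. Products of
unipotent elements are used to lift such modifications in work on the
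Grothendieck--Serre conjecture, e.g., \cite{FP}. The successive
approximation in Proposition \ref{prop-lift} is of the kind used in
patching, \cite{HHK}. Factoring the generic point, as in Lemma
\ref{lem-section}, is standard in the Kneser--Tits problem,
\cite{Gille}. The symbol identity in Proposition \ref{prop-words} goes
back to \cite{Lectures} and \cite{Mat}. The rescaling in Section
\ref{sec-proof} is a case of N\'eron's smoothening, \cite[Chapter
3]{BLR}.

\section{Rational Points from Connected Families of Framed Sections}
\label{sec-framed}

\mni
This section involves no algebraic groups. Let $L$ be a perfect field,
and let $C$ be a smooth, projective, geometrically integral $L$-curve
with function field $K$. For a closed point $v$, write $L(v)$ for the
residue field, $\OO_v$ for the completed local ring, and $K_v$ for the
fraction field of $\OO_v$. Unadorned tensor products are over $L$.

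\mni
Fix a nonempty finite set $S$ of closed points, and let $A$ be the
coordinate ring of $C\setminus S$. Put $E=\prod_{v\in S}L(v)$. A choice
of uniformizers identifies the $L$-algebra $\prod_{v\in S}K_v$ with
$E\ls$. For an $L$-vector space $M$, put
$$
M_S=(E\otimes M)\ls .
$$
Thus $L_S=\prod_{v\in S}K_v$, and $M_S$ contains $A\otimes M$. An
element of $M_S$ has \emph{pole order} $\leq m$ if it lies in
$t^{-m}(E\otimes M)\ps$. By Riemann--Roch, the map
$A\to E\ls/t^{-m}E\ps$ has finite-dimensional kernel $A_m$ for every
$m$, and it is surjective for some $m=c$. Tensoring with $M$ gives two
facts.
\begin{enumerate}
\item[(RR1)] The elements of $A\otimes M$ of pole order $\leq m$ are
those of $A_m\otimes M$.
\item[(RR2)] Every element of $M_S$ is the sum of an element of
$A\otimes M$ and an element of pole order $\leq c$.
\end{enumerate}

\begin{defn} \label{defn-framed}
Let $X\subset\AAA^r_A$ be a closed subscheme that is smooth over $A$,
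and let $\nu:\AAA^d_{L_S}\to X_{L_S}$ be an $L_S$-morphism. For an
$L$-algebra $R$, the set of \emph{framed sections} over $R$ is
$$
N(R)=\{(s,w)\in X(A\otimes R)\times (R_S)^d \ :\
\nu(w)=s \text{ in } X(R_S)\}.
$$
This is a functor on $L$-algebras.
\end{defn}

\begin{prop} \label{prop-lift}
Assume that $L$ is PAC. Let $R_0$ be a finitely generated $L$-algebra
whose spectrum is nonempty and geometrically connected. If there is
$(s_0,w_0)\in N(R_0)$ such that $\nu$ is smooth along $w_0$, then
$X(A)$ is nonempty.
\end{prop}

\begin{proof}
Write $R_0=P/I$, where $P$ is a polynomial ring over $L$ in finitely
many variables. Put $R_j=P/I^{j+1}$ and $\widehat R=\varprojlim R_j$.

\mni
\textbf{Lifting with Bounded Poles.}
The module $\Theta=s_0^*T_{X/A}$ is finitely generated and projective
over $A\otimes R_0$. Choose generators $\theta_1,\dots,\theta_q$. By
hypothesis, the derivative at $w_0$,
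$$
d\nu:((R_0)_S)^d\to \Theta\otimes_{A\otimes R_0}(R_0)_S,
$$
is surjective. Choose $\xi_i$ with $d\nu(\xi_i)=\theta_i\otimes 1$.
Choose $m$ so that the coordinates of $w_0$ and of every $t^{-c}\xi_i$
have pole order $\leq m$. We construct successive lifts
$(s_j,w_j)\in N(R_j)$ with every $w_j$ of pole order $\leq m$.

\mni
Suppose that $(s_j,w_j)$ is given, and let $M$ be the $R_0$-module
$I^{j+1}/I^{j+2}$. Since $X$ is smooth, $s_j$ lifts to
$s'\in X(A\otimes R_{j+1})$. Lift $w_j$, one coefficient at a time, to
$w'$ of pole order $\leq m$. The points $\nu(w')$ and $s'$ agree modulo
the square-zero ideal $M_S$ of $(R_{j+1})_S$. So their difference is a
tangent vector,
$$
\nu(w')-s'=\sum_i\theta_i\otimes f_i\ \in\
\Theta\otimes_{A\otimes R_0}M_S .
$$
By (RR2), write $f_i=a_i+b_i$ with $a_i\in A\otimes M$ and with $b_i$
of pole order $\leq c$. Set
$$
s_{j+1}=s'+\sum_i\theta_i\otimes a_i,\qquad
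w_{j+1}=w'-\sum_i b_i\xi_i .
$$
Then $\nu(w_{j+1})-s_{j+1}=\sum_i\theta_i\otimes(f_i-b_i-a_i)=0$, and
$w_{j+1}$ has pole order $\leq m$.

\mni
\textbf{Passage to the Limit.}
The morphism $\nu$ is given by finitely many polynomials over $L_S$.
Hence the coordinates of $s_j=\nu(w_j)$ have pole order at most some
$m'$ independent of $j$. By (RR1) they lie in $A_{m'}\otimes R_j$.
Since $A_{m'}$ is finite-dimensional, they converge in
$A_{m'}\otimes\widehat R$. The limit satisfies the equations of $X$,
because $A\otimes\widehat R$ injects into $\prod_j(A\otimes R_j)$. It
involves only finitely many elements of $\widehat R$. So
$X(A\otimes R')$ is nonempty for a finitely generated $L$-subalgebra
$R'\subset\widehat R$.

\mni
For a finite extension $L'/L$, the ring $\widehat R\otimes L'$ is the
completion of the regular ring $P\otimes L'$ along the connected closed
subscheme $\Spec(R_0\otimes L')$. It is therefore regular with
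connected spectrum, and so it is a domain. Its subring $R'\otimes L'$
is a domain as well. Thus $\Spec R'$ is geometrically integral, and
there is an $L$-homomorphism $R'\to L$. This gives a point of $X(A)$.
\end{proof}

\mni
The ring $R_0$ will be obtained by gluing rational curves.

\begin{defn} \label{defn-path}
Let $Y$ be a functor on algebras over a field $k$. A \emph{path} in $Y$
over $k$ is an element of $Y(k[\tau,1/f])$, where $f\in k[\tau]$ and
$f(0)f(1)\neq 0$. Its \emph{endpoints} are its values at $\tau=0$ and
$\tau=1$. Two elements of $Y(k)$ are \emph{linked} if a finite chain of
paths joins them. This is Manin's $R$-equivalence.
\end{defn}

\begin{lem} \label{lem-glue}
Let $L'/L$ be a finite Galois extension with group $\Gamma$. Suppose
that $y\in N(L')$ is linked over $L'$ to $\sigma y$ for every
$\sigma\in\Gamma$. Then $N(R_0)\neq\emptyset$ for some finitely
generated $L$-algebra $R_0$ with nonempty, geometrically connected
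spectrum.
\end{lem}

\begin{proof}
Choose a nonempty chain from $y$ to each conjugate. Let
$\gamma_i\in N(B_i)$, with $B_i=L'[\tau,1/f_i]$, be the finitely many
paths that occur. They define $\gamma\in N(B)$, where $B=\prod_iB_i$.
Let $H$ be the finite set of $L$-homomorphisms $B\to L'$ of the form
$b\mapsto\sigma(b_i(\epsilon))$, with $\sigma\in\Gamma$ and
$\epsilon\in\{0,1\}$. Define
$$
R_0=\{b\in B\ :\ \alpha(b)=\beta(b)\text{ for all }\alpha,\beta\in H
\text{ such that }\alpha(\gamma)=\beta(\gamma)\}.
$$
This $L$-subalgebra has finite codimension in $B$, so $B$ is a finite
$R_0$-module. Hence $\Spec B\to\Spec R_0$ is surjective, and $R_0$ is
finitely generated by the Artin--Tate lemma. Expand the coordinates of
$\gamma$ using $L$-bases of $A$ and of $E$, and powers of $t$. Every
coefficient lies in $R_0$, by the definition of $R_0$. Thus
$\gamma\in N(R_0)$.

\mni
The scheme $\Spec(B\otimes\overline L)$ is a disjoint union of
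irreducible curves indexed by the pairs $(i,\sigma)$, corresponding to
the conjugate paths $\sigma\gamma_i$. If two of these paths share an
endpoint, then the images of the two curves meet in
$\Spec(R_0\otimes\overline L)$. For each fixed $\sigma$, the paths
$\sigma\gamma_i$ are the edges of a connected graph whose vertices
include the whole orbit of $y$. So $\Spec(R_0\otimes\overline L)$ is
connected.
\end{proof}

\section{Words in Opposite Unipotent Subgroups} \label{sec-words}

\mni
Let $F$ be an infinite field, and let $G$ be a quasi-split, semisimple,
simply connected $F$-group. Choose two opposite Borel subgroups over
$F$, with unipotent radicals $U^+$ and $U^-$. Any two such choices are
conjugate under $G(F)$, and $U^+$ and $U^-$ are isomorphic as
$F$-varieties to affine spaces, \cite[\S\S 20--21]{Borel}. A
\emph{word} is a point of one of the affine spaces
$$
W_n=(U^+\times U^-)^n .
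$$
Let $\mu:W_n\to G$ send a word to the product of its $2n$ letters. We
regard $W_n$ as a subvariety of $W_{n+1}$ by appending the letters
$(1,1)$.

\begin{thm}[Steinberg] \label{thm-gen}
\begin{enumerate}
\item[(i)] The subgroups $U^+(F)$ and $U^-(F)$ generate $G(F)$.
\item[(ii)] Assume that $G$ is split. Let $x_\alpha$ be Chevalley
parametrizations of the root groups for the maximal torus common to the
two Borel subgroups. Put
$$
\omega_\alpha(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a),\qquad
h_\alpha(a)=\omega_\alpha(a)\omega_\alpha(-1).
$$
Then $G(F)$ is presented by the generators $x_\alpha(a)$, $a\in F$, and
the following relations, in which the $c_{\alpha\beta ij}$ are the
integers of Chevalley's commutator formula.
\begin{align}
x_\alpha(a)x_\alpha(b)&=x_\alpha(a+b), \tag{A}\\
[x_\alpha(a),x_\beta(b)]&=\prod_{i,j>0}
x_{i\alpha+j\beta}(c_{\alpha\beta ij}a^ib^j)
&&(\beta\neq\pm\alpha), \tag{B}\\
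\omega_\alpha(a)x_\alpha(b)\omega_\alpha(-a)&=x_{-\alpha}(-a^{-2}b)
&&(a\text{ a unit}), \tag{B$'$}\\
h_\alpha(a)h_\alpha(b)&=h_\alpha(ab)
&&(a,b\text{ units}). \tag{C}
\end{align}
\end{enumerate}
\end{thm}

\mni
Part (i) is the quasi-split case of the Kneser--Tits problem; it
reduces to a computation in $\mathbf{SL}_2$ and $\mathbf{SU}_3$. See
\cite[Lemma 64]{Lectures} and the surveys \cite{Tits}, \cite{Gille}.
Part (ii) is \cite[\S 6, Theorem 8]{Lectures}, applied to each simple
factor. The four relations are identities of morphisms, so they also
hold for points with values in any $F$-algebra.

\begin{lem} \label{lem-section}
\begin{enumerate}
\item[(i)] For some $n$, the morphism $\mu:W_n\to G$ has a section over
a dense open subset of $G$.
\item[(ii)] There is a word $e\in W_{n'}(F)$ with $\mu(e)=1$ such that,
for every $n$, the morphism $\mu:W_n\times W_{n'}\to G$ is smooth along
$W_n\times\{e\}$. Any sufficiently large $n'$ can be used.
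\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply Theorem \ref{thm-gen}(i) over the function field $F(G)$
to the generic point of $G$. Along the resulting section $d\mu$ is
surjective. So it is surjective on a nonempty open subset of an affine
space, and hence at some $F$-point $e'$. It is then surjective at every
concatenation of words having $e'$ as one block, since varying only
that block gives $\mu$ composed with left and right translations. Let
$e$ be $e'$ followed by a word with product $\mu(e')^{-1}$.
\end{proof}

\begin{prop} \label{prop-words}
Let $F=k\ls$ for a field $k$, and assume that $G$ is split. Let $w$ and
$w'$ be words over $F$ with the same product $g$. Then, for all large
$n$, they are linked in the functor on $k$-algebras
$$
R\mapsto\{u\in W_n(R\ls)\ :\ \mu(u)=g\}.
$$
\end{prop}

\begin{proof}
Write $w\sim w'$ if $w$ and $w'$ have the same product and are linked
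in this sense for some $n$, and hence for all larger $n$.

\mni
\textbf{The Classes Form a Group.}
Three consecutive letters $(u,1,u')$ of a word can be replaced by
$(uu',1,1)$ without changing its class. Indeed, use the path
$(ux,1,x^{-1}u')$, where $x$ moves along the line from $1$ to $u'$ in
the affine space $U^{\pm}$. These moves bring every word to its reduced
form in the free product $U^+(F)*U^-(F)$, preceded by at most one
identity letter and followed by identity letters. So $\sim$ descends to
an equivalence relation on the free product. It respects left and right
multiplication, since a path can be concatenated with constant words.
The classes therefore form a quotient group $\widetilde G$ of the free
product, and we must show that $\mu:\widetilde G\to G(F)$ is injective.
The elements $x_\alpha(a)$ generate $\widetilde G$. By Theorem
\ref{thm-gen}(ii), it suffices to check the four relations in
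$\widetilde G$.

\mni
\textbf{Relations (A), (B) and (B$'$).}
Write the relation as a word with product $1$, inserting identity
letters where needed, and replace $b$ by $\tau b$. This is a path of
words with product $1$. Its value at $\tau=0$ is trivial in the free
product, since there
$\omega_\alpha(-a)=\omega_\alpha(a)^{-1}$. So the relation holds in
$\widetilde G$.

\mni
\textbf{Relation (C).}
Fix $\alpha$, drop it from $\omega_\alpha$ and $h_\alpha$, and put
$$
\{a,b\}=h(a)h(b)h(ab)^{-1}=h(a)\,\omega(b)\,\omega(-ab)
\ \in\ \widetilde G .
$$
A unit $u\in k\ps^\times$ is joined to $1$ by $(1-\tau)u+\tau$, which
is a unit of $k[\tau,1/f]\ps$ for $f=(1-\tau)u(0)+\tau$. Substituting
such paths in the word $\{a,b\}$, whose product is always $1$, shows
that \emph{$\{a,b\}$ depends only on the valuations of $a$ and $b$}.

\mni
Relation (B$'$), with $-a$ in place of $a$, gives
$\omega(a)x_{-\alpha}(b)\omega(a)^{-1}=x_\alpha(-a^2b)$. With (B$'$)
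itself, this yields
$$
\omega(a)\omega(b)\omega(a)^{-1}
=x_{-\alpha}(-z^{-1})\,x_\alpha(z)\,x_{-\alpha}(-z^{-1}),
\qquad z=a^2/b .
$$
The case $a=b=z$ shows that the right side equals $\omega(z)$. In
particular $\omega(-ab)\omega(a^2b)=\omega(b)\omega(-ab)$, which says
that
$$
\{a,-ab\}=\{a,b\}.
$$
Hence $\{t,t^j\}=\{t,-t^{j+1}\}=\{t,t^{j+1}\}$ for every $j\in\ZZ$.
Since $h(1)=1$, all of these equal $\{t,1\}=1$. Thus $h(t^j)=h(t)^j$
for all $j$, and so $\{t^i,t^j\}=1$ for all $i$ and $j$. Therefore
$\{a,b\}=1$ for all $a,b\in F^\times$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}} \label{sec-proof}

\mni
The two remaining quoted results provide points of the torsor after
extending the constants, and over each completion.

\begin{thm}[{\cite[Theorem 1.9]{Steinberg}, \cite[8.6]{BS}}]
\label{thm-St}
Over the function field of a curve over an algebraically closed field,
every connected reductive group is quasi-split, and all of its torsors
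are trivial.
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 4.7(ii)]{BT}}] \label{thm-BT}
Let $k$ be a perfect field of cohomological dimension $\leq 1$. Then
$H^1(k\ls,G)$ is trivial for every semisimple, simply connected group
$G$ over $k\ls$.
\end{thm}

\mni
Let $L$, $K$ and $G$ be as in Theorem \ref{thm-main}, and let $T$ be a
right $G$-torsor. It is a smooth, affine, geometrically integral
$K$-variety. The algebraic closure of $L$ in $K$ is a finite extension
of $L$, so it is perfect and PAC. Replacing $L$ by this field, we have
$K=L(C)$ with $C$ as in Section \ref{sec-framed}.

\mni
\textbf{A Parametrization after Extending the Constants.}
By Theorem \ref{thm-St}, there is a finite Galois extension $L'/L$,
with group $\Gamma$, such that over $K'=K\otimes L'$ the group $G$ is
quasi-split and $T$ has a point $p$. Lemma \ref{lem-section}(i) gives
an affine space $W$ of words for $G_{K'}$ such that
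$$
\phi:W\to T_{K'},\qquad \phi(w)=p\cdot\mu(w),
$$
has a section $\rho$ over a dense open subset. After intersecting this
subset with its $\Gamma$-conjugates, it has the form $\Omega_{K'}$ for
a dense open $\Omega\subset T$. Fix affine coordinates on $W$.

\mni
\textbf{Local Points and Local Borel Subgroups.}
For every closed point $v$ of $C$, the field $L(v)$ is perfect and PAC.
So $T(K_v)$ is nonempty by Theorem \ref{thm-BT}. By the implicit
function theorem it is Zariski dense. Choose $p_v\in\Omega(K_v)$.

\mni
Let $\Sigma$ be a nonempty finite set of closed points outside which
$G$ extends to a semisimple group scheme. For $v\notin\Sigma$, the
group $G_{K_v}$ splits over a finite unramified extension. It is also
quasi-split. Indeed, the $\OO_v$-scheme of Borel subgroups is smooth
with geometrically integral fibers, so it has an $L(v)$-point, which
lifts by Hensel's lemma. See \cite[XXII, 2.3 and 5.8.3]{SGA3} for
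these properties of semisimple group schemes.

\mni
\textbf{Coordinates on the Torsor.}
Let $\pi\in K$ be a uniformizer at every point of $\Sigma$. We choose a
closed embedding $T\subset\AAA^r_K$ such that, for every $v\in\Sigma$,
the point $p_v$ has coordinates in $\OO_v$, and the closure of $T$ in
$\AAA^r_C$ is smooth over $C$ along the fiber over $v$. To do so, start
with any closed embedding, with coordinates $z$. Replace $z$ by
$(z-z_0)/\pi^m$, where $m$ is large and $z_0\in K^r$ is congruent to
$p_v$ modulo $\pi^m\OO_v$ for every $v\in\Sigma$.

\mni
Smoothness can be checked over $\OO_v$, where an integral translation
lets us take $z_0=p_v$. Choose $r-\dim T$ polynomials $f_i$ vanishing
on $T_{K_v}$ whose linear terms at $p_v$ are part of an $\OO_v$-basis
of the integral linear forms. For large $m$, the polynomials
$\pi^{-m}f_i(p_v+\pi^mz)$ are integral and congruent modulo $\pi$ to
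these linear terms. They define an $\OO_v$-scheme that is smooth along
its closed fiber, and this fiber is an affine space of dimension
$\dim T$. So exactly one irreducible component meets the closed fiber.
That component is the closure of $T_{K_v}$, since the closure contains
the zero section and has the same relative dimension.

\mni
\textbf{Paths from a Section to Its Conjugates.}
Let $x$ range over the closed points of $C_{L'}$ lying over points
$v\in\Sigma$. By continuity, there is a ball $D_x\subset W(K'_x)$
around $\rho(p_v)$ that $\phi$ maps to points with integral
coordinates. Also there is an integer $\ell$ such that, for each $x$,
every point of $T(K'_x)$ congruent to $p_v$ modulo $\pi^\ell$ lies in
$\Omega$ and is sent by $\rho$ into $D_x$.

\mni
By weak approximation in the affine space $W$, some point of $W(K')$ is
so close to all the $\rho(p_v)$ that its image $s\in T(K')$ is
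congruent to $p_v$ modulo $\pi^\ell$ at every $x$. Because $p_v$ is
defined over $K_v$, each conjugate $\sigma s$ satisfies the same
congruences. For $\sigma\in\Gamma$, put
$$
\lambda_\sigma(\tau)=(1-\tau)\rho(s)+\tau\rho(\sigma s),\qquad
s_\sigma=\phi\circ\lambda_\sigma\in T(K'[\tau]).
$$
Then $s_\sigma(0)=s$ and $s_\sigma(1)=\sigma s$. For every
$\tau\in L'$, the ultrametric inequality gives
$\lambda_\sigma(\tau)\in D_x$. So the coordinates of $s_\sigma$ are
polynomials whose values on the infinite field $L'$ are integral at
every $x$. By Lagrange interpolation, their coefficients have no poles
over $\Sigma$.

\mni
Consequently there is a nonempty finite set $S$ of closed points,
\emph{disjoint from $\Sigma$}, with the following two properties. For
the coordinate ring $A$ of $C\setminus S$, the closure $X$ of $T$ in
$\AAA^r_A$ is smooth over $A$, and every $s_\sigma$ lies in
$X(A\otimes L'[\tau])$.

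\mni
Now enlarge $L'$, keeping $s$, $S$ and these paths; for $\sigma$ in the
new Galois group, use the path indexed by its image in the old one.
Since $S$ is disjoint from $\Sigma$, we can arrange that the set $S'$
of points of $C_{L'}$ over $S$ consists of $L'$-points, and that $G$
splits over $K'_x=L'\ls$ for every $x\in S'$. Then
$R_S=\prod_{x\in S'}R\ls$ for every $L'$-algebra $R$.

\mni
\textbf{Framing the Paths.}
For each $v\in S$, choose opposite Borel subgroups of $G_{K_v}$, and
let $W_{v,n}$ be the corresponding spaces of words. The morphisms
$$
W_{v,n}\to T_{K_v},\qquad w\mapsto p_v\cdot\mu(w),
$$
together form a morphism $\nu_n$ from an affine space over $L_S$ to
$X_{L_S}$. Let $N_n$ be its functor of framed sections. This is a
functor on $L$-algebras, and $N_n\subset N_{n+1}$.

\mni
Let $x\in S'$ lie over $v$. Choose $g\in G(K'_x)$ such that
$u\mapsto g^{-1}ug$ carries the Borel subgroups defining $W$ to those
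defining $W_{v,n}$. Write $p\cdot g=p_v\cdot g'$. Then
$$
\phi(u_1,\dots,u_{2j})
=p_v\cdot g'\,(g^{-1}u_1g)\cdots(g^{-1}u_{2j}g)\,g^{-1}.
$$
By Theorem \ref{thm-gen}(i), $g'$ and $g^{-1}$ are products of words.
So for large $n$ there is a factorization $\phi=\nu_n\circ\psi_x$ over
$K'_x$. This lifts each $s_\sigma$ to a path of framed sections,
$$
\bigl(s_\sigma,\ (\psi_x\circ\lambda_\sigma)_{x\in S'}\bigr)
\in N_n(L'[\tau]).
$$
All of these paths start at $y=(s,(\psi_x(\rho(s)))_x)$. The path
indexed by $\sigma$ ends at a framed section $y_\sigma$ with underlying
section $\sigma s$.

\mni
The conjugate $\sigma y\in N_n(L')$ also has underlying section
$\sigma s$. So at each $x\in S'$, the words framing $y_\sigma$ and
$\sigma y$ have the same product in $G(K'_x)$. Apply Proposition
\ref{prop-words} at one point $x$ at a time, keeping the section and
the other words fixed. After increasing $n$, this links $y_\sigma$ to
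$\sigma y$. Thus $y$ is linked in $N_n$ to all of its conjugates.

\mni
\textbf{Conclusion.}
Lemma \ref{lem-glue} gives $(s_0,w_0)\in N_n(R_0)$, where $R_0$ is
finitely generated over $L$ with nonempty, geometrically connected
spectrum. For each $v\in S$, take the word $e_v\in W_{v,n'}(K_v)$ of
Lemma \ref{lem-section}(ii), with a common $n'$, and append it to the
$v$-component of $w_0$. The result is an element of $N_{n+n'}(R_0)$,
and $\nu_{n+n'}$ is smooth along its framing. By Proposition
\ref{prop-lift}, $X$ has an $A$-point. Therefore $T$ has a $K$-point.
\qed

\end{document}
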